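\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\Isom}[1]{\mathrm{Is}(#1)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Confined subgroups and porous Dirichlet domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Gekhtman and Levit that the critical exponent of a confined discrete subgroup of a rank one simple Lie group is strictly greater than half the volume entropy. The proof shows that the Dirichlet domain is porous and then applies the Cauchy--Schwarz inequality. We also give a direct proof of their lower bounds for discrete stationary random subgroups in Gromov hyperbolic spaces.
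\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be a rank one symmetric space of non-compact type. The identity component $G$ of its isometry group $\Isom{X}$ is a center-free simple Lie group. Write $D$ for the exponential growth rate of the volume of balls in $X$. This number is also the Hausdorff dimension of the boundary $\partial X$, and is denoted $d(X)$ in \cite{GL}.

The \emph{critical exponent} $\delta(\Gamma)$ of a discrete subgroup $\Gamma$ is the infimum of those $s>0$ for which $\sum_{\gamma\in\Gamma}e^{-s\,d(o,\gamma o)}$ converges. It does not depend on the point $o\in X$. The subgroup $\Gamma\le G$ is \emph{confined} if some compact subset of $G$ contains a non-trivial element of every conjugate of $\Gamma$. Since $G$ is transitive on $X$, a confined subgroup has the following property for some $R>0$:
\begin{equation}
\label{eq:confined}
\text{for every $x\in X$ there is $\gamma\in\Gamma\setminus\{e\}$ with $d(x,\gamma x)\le R$.}
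\end{equation}

Our main purpose is to give a simple proof of the following result. Its first assertion was conjectured by Gelander and proved by Gekhtman and Levit \cite[Theorem 1.1]{GL}.

\begin{theorem}
\label{thm:confined}
Every confined discrete subgroup $\Gamma$ of $G$ has $\delta(\Gamma)>\frac{D}{2}$. More precisely, for each $R>0$ there is $\varepsilon=\varepsilon(X,R)>0$ such that $\delta(\Gamma)\ge\frac{D}{2}+\varepsilon$ for every discrete subgroup $\Gamma\le\Isom{X}$ satisfying \eqref{eq:confined}.
\end{theorem}

The group $\Gamma$ may have torsion and need not lie in a lattice. If $M=\Gamma\backslash X$ is a manifold and $\delta(\Gamma)\ge\frac D2$ then the bottom of its Laplace spectrum is $\lambda_0(M)=\delta(\Gamma)(D-\delta(\Gamma))$, whereas $\lambda_0(X)=\frac{D^2}{4}$; see \cite{Cor}. So the theorem has a spectral form.

\begin{cor}
If the injectivity radius of a manifold $M=\Gamma\backslash X$ is everywhere at most $\frac R2$ then $\lambda_0(M)\le\lambda_0(X)-\varepsilon(X,R)^2$.
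\end{cor}

\subsection*{Stationary random subgroups}

Gekhtman and Levit derive their theorem from a probabilistic one, which holds in greater generality. Our proof of Theorem \ref{thm:confined} does not use it, but it has a direct proof as well.

Let now $X$ be a proper geodesic Gromov hyperbolic space with $\Isom{X}$ non-elementary. Let $\mu$ be a probability measure on $\Isom{X}$ with finite first moment, whose support generates as a semigroup a discrete cocompact subgroup. Denote its entropy by $h$ and its drift by $l$. A \emph{$\mu$-stationary random subgroup} is a Borel probability measure $\nu$ on the Chabauty space of $\Isom{X}$ with $\mu*\nu=\nu$ for the conjugation action. The \emph{elliptic radical} is the kernel of the action of $\Isom{X}$ on $\partial X$. A discrete subgroup has \emph{divergence type} if the series defining $\delta(\Gamma)$ diverges at $s=\delta(\Gamma)$.

\begin{theorem}[{\cite[Theorems 1.4 and 9.2]{GL}}]
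\label{thm:srs}
Let $\nu$ be a $\mu$-stationary random subgroup which is almost surely discrete and not contained in the elliptic radical. Then $\nu$-almost every subgroup $\Gamma$ satisfies
\begin{enumerate}
\item $\delta(\Gamma)>\frac{h}{2l}$, and
\item $\delta(\Gamma)\ge\frac hl$ if $\Gamma$ has divergence type.
\end{enumerate}
\end{theorem}

\subsection*{Earlier work}

The proof of Theorem \ref{thm:confined} in \cite{GL} adapts the strategy of Fr\k{a}czyk and Gelander \cite{FG}. Averaging the conjugates of $\Gamma$ produces a stationary random subgroup, which is discrete thanks to the inequality of \cite{GLM}. An identification of Poisson boundaries makes it stationary for a second measure, carried by a lattice and having $\frac hl=D$. One then applies Theorem \ref{thm:srs} and the semi-continuity of the critical exponent.

Choi, Gekhtman, Yang and Zheng \cite{CGYZ} developed a geometric approach for actions with contracting elements. It gives the non-strict inequality for torsion-free confined subgroups, and the strict inequality when the confining set is finite, as it is for subgroups of a uniform lattice.

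The work closest to ours is that of Ding and Yang \cite{DY}. For a confined subgroup of a \emph{discrete} group they show that the quotient grows at a strictly smaller exponential rate, by inserting contracting elements into words. They then obtain a uniform gap for the critical exponent from the inequality between growth and cogrowth of \cite{Cou,CGYZ}. We use the same two-step plan, with different proofs of both steps. These proofs need no ambient discrete group and no finite confining set.

\subsection*{On the method}

Let $F$ be a Dirichlet domain for a subgroup $\Gamma$ satisfying \eqref{eq:confined}. Theorem \ref{thm:confined} follows from three observations.
\begin{itemize}
\item The domain $F$ cannot contain two points of one orbit. This forces a hole of definite size in $F$ near every point of $X$.
\item A star-shaped set with such holes has volume growth rate $\omega<D$.
\item The Cauchy--Schwarz inequality gives $\delta(\Gamma)\ge D-\frac\omega2$.
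\end{itemize}
The second observation is a form of the classical fact that porous sets have less than full dimension, see e.g.\ \cite{DS}. The third uses a familiar second moment count, as in \cite{SX}. It could be replaced by Brooks' bound on $\lambda_0$ in terms of volume growth \cite{Bro}, but the direct argument is only a few lines long.

For Theorem \ref{thm:srs} we apply Sullivan's shadow lemma, in the form of Roblin's shadow principle \cite{Rob}, to the convergent Poincar\'e series itself. Related uses of this principle appear in \cite{MYJ,GL19,Cou,CGYZ}. As in \cite{GL}, stationarity ensures that the random walk often sees short elements of $\Gamma$. The new point is that such visits improve the trivial lower bound on the Poincar\'e series by an exponential factor. This gives the strict inequality at once, without passing through the divergence type case. Green metrics, hitting measures of annuli and conformal densities are not needed.

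\subsection*{Organization of the paper}

Theorem \ref{thm:confined} is proved in \S\ref{sec:dirichlet} and \S\ref{sec:growth}. Its analogue for trees closes \S\ref{sec:growth}. Theorem \ref{thm:srs} is proved in \S\ref{sec:shadows} and \S\ref{sec:srs}. The two parts are independent.

\subsection*{Notations}
\begin{itemize}
\item The base point is $o$, and $\|g\|=d(o,go)$ for an isometry $g$.
\item $B(x,r)$ is the open ball of radius $r$ about $x$.
\item $f\lesssim g$ means that $f\le Cg$ for some constant $C$.
\end{itemize}

\section{Dirichlet domains of confined subgroups}
\label{sec:dirichlet}

Let $X$ be a rank one symmetric space of non-compact type. In this section we show that the Dirichlet domain of a confined subgroup is porous in the following sense.

\begin{defn}
A subset $A\subset X$ is \emph{$(\rho,\eta)$-porous} if every ball of radius $\rho$ contains a ball of radius $2\eta$ disjoint from $A$.
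\end{defn}

\subsection*{Bisectors}

The \emph{bisector} of two distinct points $p,q\in X$ is the set of points equidistant from them.

\begin{lemma}
\label{lem:bisector}
There is $\eta=\eta(X)>0$ such that every bisector is $(1,\eta)$-porous. Moreover bisectors have volume zero.
\end{lemma}

This is clear in real hyperbolic space, where bisectors are hyperplanes. The following argument treats all rank one spaces together.

\begin{proof}
Let $K$ be the stabilizer in $G$ of a point $x_0$. Each $g\in G$ can be written as $k\exp(tH)k'$ with $k,k'\in K$ and $t=d(x_0,gx_0)$, where $H$ is a fixed element of the Lie algebra. For the usual inner product on the Lie algebra, $\Ad K$ is orthogonal and $\ad H$ is symmetric. The eigenvalues $\lambda_i$ of $\ad H$ are symmetric about $0$ and not all zero. So the squared Hilbert--Schmidt norm of $\Ad g$ is
\[
\varphi(t)=\sum_i\cosh(2\lambda_it),
\]
a strictly increasing function of $t\ge0$. For $p=g_0x_0$ the expression
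\[
\varphi(d(gx_0,p))=\|\Ad(g_0)^{-1}\Ad(g)\|_{\mathrm{HS}}^2
\]
is a quadratic form in the matrix entries of $\Ad g$. Hence the functions $\varphi(d(\cdot,p))$, $p\in X$, span a finite dimensional space $\mathcal V$ of real analytic functions on $X$. The bisector of $p$ and $q$ is the zero set of the non-zero function $\varphi(d(\cdot,p))-\varphi(d(\cdot,q))\in\mathcal V$. In particular it has volume zero.

By analyticity, each non-zero $f\in\mathcal V$ has no zeros on some closed ball inside $B(x_0,1)$. The same ball works for all functions in $\mathcal V$ close to $f$. The unit sphere of $\mathcal V$ is compact, so finitely many balls suffice for all non-zero $f$. Let $2\eta$ be the least of their radii. Since $G$ is transitive on $X$ and permutes the bisectors, the same $\eta$ works at every point.
\end{proof}

\subsection*{Holes in the Dirichlet domain}

Let $\Gamma\le\Isom{X}$ be discrete. The fixed set of a non-trivial isometry lies in a bisector, so we may choose the base point $o$ to have trivial stabilizer in $\Gamma$. The \emph{Dirichlet domain} is
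\[
F=\{y\in X \: : \: d(o,y)<d(o,\gamma y)\ \text{ for all }\gamma\in\Gamma\setminus\{e\}\}.
\]
Its $\Gamma$-translates are disjoint and cover $X$ outside countably many bisectors, hence up to a null set. By the triangle inequality $F$ is \emph{star-shaped}, meaning that it contains the segment $[o,y]$ whenever it contains $y$.

\begin{prop}
\label{prop:porous}
If $\Gamma$ satisfies \eqref{eq:confined} then $F$ is $(R+1,\eta)$-porous.
\end{prop}

\begin{proof}
Given $x\in X$, take $\gamma\ne e$ with $d(x,\gamma x)\le R$. Lemma \ref{lem:bisector} gives a ball $B\subset B(x,1)$ of radius $2\eta$ which misses the bisector of $o$ and $\gamma^{-1}o$. The function $y\mapsto d(o,y)-d(o,\gamma y)$ therefore has constant sign on $B$. If it is positive then $B$ misses $F$. If it is negative then $\gamma B$ misses $F$. Both balls lie in $B(x,R+1)$.
\end{proof}

\section{Volume growth and critical exponents}
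\label{sec:growth}

We keep the notation of \S\ref{sec:dirichlet}. Theorem \ref{thm:confined} is unaffected by rescaling the metric, so assume that $X$ has curvature at most $-1$.

Let $S$ be the unit sphere in $T_oX$ with its invariant probability measure $\sigma$. Write $tv$ for the point $\exp_o(tv)$, where $v\in S$ and $t\ge0$. In these coordinates the volume is $J(t)\,\mathrm{d}t\,\mathrm{d}\sigma(v)$, where $J(t)\lesssim e^{Dt}$ for $t\ge0$ and $J(t)\gtrsim e^{Dt}$ for $t\ge1$. Let $V(r)$ be the volume of a ball of radius $r$.

We need two comparisons with the hyperbolic plane, where both follow from the law of cosines. For $v,w\in S$ and $0\le s\le t$,
\begin{equation}
\label{eq:contract}
\sinh\tfrac12d(sv,sw)\le e^{s-t}\sinh\tfrac12d(tv,tw).
\end{equation}
If $z$ is the midpoint of a segment $[p,q]$ then for all $x\in X$,
\begin{equation}
\label{eq:median}
2\cosh d(x,z)\,\cosh\tfrac12d(p,q)\le\cosh d(x,p)+\cosh d(x,q).
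\end{equation}

\subsection*{Porous sets grow slowly}

\begin{prop}
\label{prop:slow}
For all $\rho,\eta>0$ there is $0<\omega<D$ such that every star-shaped $(\rho,\eta)$-porous Borel set $A\subset X$ satisfies $\vol(A\cap B(o,r))\lesssim e^{\omega r}$.
\end{prop}

\begin{proof}
For $t>0$ consider the open set of directions
\[
U_t=\{v\in S \: : \: d(tv,tu)<\eta\ \text{ for some $u\in S$ with $tu\in A$}\}.
\]
These sets decrease with $t$, by \eqref{eq:contract} and because $A$ is star-shaped. We will show that $m(t)=\sigma(U_t)$ decays exponentially.

Use \eqref{eq:contract} to choose $T\ge\rho+1$ such that, for all $t>T$,
\begin{equation}
\label{eq:T}
d(tw,tu)\le2\rho+\eta\quad\Longrightarrow\quad d((t-T)w,(t-T)u)<\eta.
\end{equation}
Fix $t>T$ and put
\begin{align*}
Y&=\{sw \: : \: w\in U_{t-T}\setminus U_{t+T},\ |s-t|\le\rho\},\\
Z&=\{sv \: : \: v\in U_t,\ t\le s\le t+1\}.
\end{align*}

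Let $v\in U_t$, and let $u$ be as in the definition of $U_t$. Choose a ball $B(y,2\eta)\subset B(tv,\rho)$ disjoint from $A$. We claim that $B(y,\eta)\subset Y$. A point $sw\in B(y,\eta)$ has $|s-t|\le\rho$. It is at distance at least $\eta$ from $A$, so $w\notin U_s$ and hence $w\notin U_{t+T}$. On the other hand
\[
d(tw,tu)\le|t-s|+d(sw,tv)+d(tv,tu)\le2\rho+\eta,
\]
so $w\in U_{t-T}$ by \eqref{eq:T}. This proves the claim.

It follows that $\vol(Y\cap B(z,\rho+1))\ge V(\eta)$ for every $z\in Z$. Integrating over $Z$ and using Fubini's theorem gives
\[
V(\eta)\vol(Z)\le V(\rho+1)\vol(Y).
\]
In polar coordinates $\vol(Z)\gtrsim e^{Dt}m(t)$ and $\vol(Y)\lesssim e^{Dt}(m(t-T)-m(t+T))$. So there is $C=C(X,\rho,\eta)$ with
\[
m(t+T)\le m(t)\le C\,(m(t-T)-m(t+T)).
\]
Thus $m(t+T)\le\frac{C}{C+1}m(t-T)$ for all $t>T$. Hence $m(t)\lesssim e^{-at}$ for some $0<a<D$ depending only on $X$, $\rho$ and $\eta$. Finally
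\[
\vol(A\cap B(o,r))\le\int_0^rm(t)J(t)\,\mathrm{d}t\lesssim e^{(D-a)r}.\qedhere
\]
\end{proof}

\subsection*{Slow growth forces a large critical exponent}

\begin{prop}
\label{prop:CS}
Let $\Gamma\le\Isom{X}$ be discrete with Dirichlet domain $F$. If $\vol(F\cap B(o,r))\lesssim e^{\omega r}$ for some $\omega<D$ then $\delta(\Gamma)\ge D-\frac\omega2$.
\end{prop}

\begin{proof}
Let $r\ge1$, $B=B(o,r)$ and $N(x)=\sum_{\gamma\in\Gamma}1_B(\gamma x)$. The translates of $F$ tile $X$ and $N$ is $\Gamma$-invariant, so
\[
\int_FN=\vol(B)\qquad\text{and}\qquad\int_FN^2=\int_BN=\sum_{\gamma\in\Gamma}\vol(B\cap\gamma B).
\]
A point of $F$ is the nearest point of its orbit to $o$, so $N$ vanishes on $F\setminus B$. By the Cauchy--Schwarz inequality
\begin{equation}
\label{eq:CS}
\vol(B)^2\le\vol(F\cap B)\sum_{\gamma\in\Gamma}\vol(B\cap\gamma B).
\end{equation}
The set $B\cap\gamma B$ is empty if $\|\gamma\|>2r$. Otherwise \eqref{eq:median} places it within distance $r-\frac12\|\gamma\|+\log4$ of the midpoint of $[o,\gamma o]$. For any $s>\max\{\delta(\Gamma),\frac D2\}$ we get
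\[
\sum_{\gamma\in\Gamma}\vol(B\cap\gamma B)\lesssim\sum_{\|\gamma\|\le2r}e^{D(r-\frac12\|\gamma\|)}\le e^{2sr}\sum_{\gamma\in\Gamma}e^{-s\|\gamma\|}\lesssim e^{2sr}.
\]
Letting $r\to\infty$ in \eqref{eq:CS} gives $2D\le\omega+2s$. Therefore $\max\{\delta(\Gamma),\frac D2\}\ge D-\frac\omega2$. Since $D-\frac\omega2>\frac D2$, the maximum is $\delta(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:confined}]
The Dirichlet domain is star-shaped, and it is $(R+1,\eta)$-porous by Proposition \ref{prop:porous}. Proposition \ref{prop:slow} bounds its growth rate by some $\omega<D$ depending only on $X$ and $R$. Proposition \ref{prop:CS} gives the result with $\varepsilon=\frac12(D-\omega)$.
\end{proof}

\subsection*{Trees}

The same argument gives the non-Archimedean case of \cite[Theorem 10.5]{GL} and Fr\k{a}czyk's theorem on free groups \cite{Fra}. For free groups the growth gap used below is due to Ding and Liu, in the appendix to \cite{DY}.

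\begin{theorem}
Let $X$ be a $(q_1+1,q_2+1)$-biregular tree with $q_1,q_2\ge2$, and put $D=\frac12\log(q_1q_2)$. Let $G$ be a closed cocompact group of automorphisms of $X$ and $\Gamma\le G$ a discrete subgroup. If $\{e\}$ is not a Chabauty limit of conjugates of $\Gamma$ in $G$ then $\delta(\Gamma)>\frac D2$.
\end{theorem}

\begin{proof}
Some compact set $Q\subset G\setminus\{e\}$ meets every conjugate of $\Gamma$. By compactness, there is a finite set of vertices on which no element of $Q$ acts trivially, and its images under $Q$ lie in a bounded set. As $G$ is cocompact, there is $\rho\in\mathbb N$ such that every ball of radius $\rho$ contains two distinct vertices of one $\Gamma$-orbit.

Root the tree at a vertex $o$. Lift a breadth-first spanning tree of $\Gamma\backslash X$ to a subtree $F$ containing $o$. It has exactly one vertex in each $\Gamma$-orbit, and this vertex is nearest to $o$ in its orbit. Every ball of radius $\rho$ contains a vertex outside $F$, and all descendants of that vertex are outside $F$ as well. Apply this to a ball centered $\rho$ levels below a given vertex $x\ne o$. We find that at most $e^{2\rho D}-1$ of the $e^{2\rho D}$ descendants of $x$ at depth $2\rho$ lie in $F$. So $F$ has growth rate less than $D$.

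Now repeat the proof of Proposition \ref{prop:CS}, counting vertices and taking $N(x)=|\Gamma x\cap B|$. The only change is that the second moment is now at most $\sum_\gamma|B\cap\gamma B|$, which suffices for \eqref{eq:CS}.
\end{proof}

\section{Shadows and Poincar\'e series}
\label{sec:shadows}

Let $X$ be a proper geodesic Gromov hyperbolic space and $\Gamma\le\Isom{X}$ a discrete subgroup. This section contains the deterministic estimates behind Theorem \ref{thm:srs}.

Write $(x|y)_z=\frac12(d(x,z)+d(z,y)-d(x,y))$ for the Gromov product. Fix $\kappa\ge0$ such that, for all points,
\[
(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\kappa\qquad\text{and}\qquad d(z,[x,y])\le(x|y)_z+\kappa.
\]
For $s>\delta(\Gamma)$ consider the Poincar\'e series
\[
\cP(x,y)=\sum_{\gamma\in\Gamma}e^{-s\,d(x,\gamma y)}.
\]
It is symmetric and $\Gamma$-invariant in each variable. The triangle inequality gives
\begin{equation}
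\label{eq:harnack}
\cP(x,u)\le e^{s\,d(x,y)}\,\cP(y,u).
\end{equation}

\subsection*{Good points}

The \emph{shadow} of $y$ seen from $x$ is $O_R(x,y)=\{p\in X:(x|p)_y\le R\}$.

\begin{defn}
Let $R\ge1$. A point $y\in X$ is \emph{$R$-good} for $\Gamma$ if there is a set $\Sigma\subset\Gamma$ of at most $R$ elements, each moving $y$ by at most $R$, such that for all $x,p\in X$ some $\alpha\in\Sigma$ has $\alpha p\in O_R(x,y)$.
\end{defn}

The set of $R$-good points is $\Gamma$-invariant. A point within distance $r$ of an $R$-good point is $(R+2r)$-good.

\begin{lemma}
\label{lem:good}
If $\Gamma$ fixes no point of $\partial X$ then each $y\in X$ is $R$-good for some $R$.
\end{lemma}

\begin{proof}
Let $\overline X=X\cup\partial X$ and $(\xi,\zeta)\in\overline X\times\overline X$. If $\xi=\zeta\in\partial X$ choose $\alpha\in\Gamma$ moving this point, and otherwise let $\alpha=e$. Then $(x|\alpha p)_y$ is bounded for $(x,p)$ in a neighborhood of $(\xi,\zeta)$. Finitely many such neighborhoods cover $\overline X\times\overline X$.
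\end{proof}

\begin{lemma}
\label{lem:shadow}
Put $c(R,s)=R^{-1}e^{-sR}$ and $\theta(R,s)=1-c(R,s)(1-e^{-2s})<1$. Let $x,u\in X$.
\begin{enumerate}
\item If $(y_i)$ is a family of $R$-good points whose shadows $O_R(x,y_i)$ cover each point at most $M$ times then
\[
c(R,s)\sum_ie^{-s\,d(x,y_i)}\,\cP(y_i,u)\le M\,\cP(x,u).
\]
\item If $y$ is $R$-good and $d(x,y)\ge R+1$ then
\[
\cP(x,u)\le\theta(R,s)\,e^{s\,d(x,y)}\,\cP(y,u).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be $R$-good. For each $\gamma\in\Gamma$ choose $\alpha\in\Sigma$ with $\alpha\gamma u\in O_R(x,y)$. The map $\gamma\mapsto\alpha\gamma$ is at most $R$-to-one, and $d(y,\alpha\gamma u)\le d(y,\gamma u)+R$. Hence
\begin{equation}
\label{eq:mass}
\sum_{\gamma\,:\,\gamma u\in O_R(x,y)}e^{-s\,d(y,\gamma u)}\ge c(R,s)\,\cP(y,u).
\end{equation}
For (1), use $d(x,\gamma u)\le d(x,y_i)+d(y_i,\gamma u)$ and sum \eqref{eq:mass} over $i$.

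For (2), note that every point $p$ has $d(x,p)\ge d(y,p)-d(x,y)$. A point $p\in O_R(x,y)$ satisfies the stronger bound
\[
d(x,p)\ge d(y,p)+d(x,y)-2R\ge d(y,p)-d(x,y)+2.
\]
So the terms appearing in \eqref{eq:mass} gain a factor $e^{-2s}$ over the estimate \eqref{eq:harnack}.
\end{proof}

\subsection*{Subgroups of divergence type}

The next lemma replaces the consequence of the uniqueness of Patterson measures that \cite{GL} takes from \cite{MYJ}. We prove it by a covering argument.

\begin{lemma}
\label{lem:divergence}
For all $R$ and $s_0$ there is $C_0=C_0(R,s_0,\kappa)$ with the following property. If $\Gamma$ has divergence type, $\delta(\Gamma)<s_0$, $x\in X$ and $y$ is $R$-good, then
\[
\cP(x,x)\,\cP(y,y)\le C_0\,\cP(x,y)^2
\]
for all $s>\delta(\Gamma)$ sufficiently close to $\delta(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\delta(\Gamma)<s\le s_0$ and $r=d(x,y)$. Go through the points $z\in\Gamma y$ in order of distance from $x$. Keep $z$ if $O_R(x,z)$ is disjoint from the shadows of the points already kept. Let $Z$ be the set of points kept. Lemma \ref{lem:shadow}(1) with $u=y$ gives
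\begin{equation}
\label{eq:vitali}
c(R,s_0)\,\cP(y,y)\sum_{z\in Z}e^{-s\,d(x,z)}\le\cP(x,y).
\end{equation}

Assign to each $\gamma\in\Gamma$ a point $z\in Z$ such that $d(x,z)\le d(x,\gamma y)$ and the shadows $O_R(x,z)$ and $O_R(x,\gamma y)$ have a common point $p$. Both $(z|p)_x$ and $(\gamma y|p)_x$ are at least $d(x,z)-R$, so
\begin{equation}
\label{eq:aligned}
(z|\gamma y)_x\ge d(x,z)-R-\kappa.
\end{equation}
Fix $z\in Z$. We bound the contribution to $\cP(x,x)$ of the elements $\gamma$ assigned to $z$.

First suppose that $d(x,\gamma y)\ge d(x,z)+r$. Then $(\gamma y|\gamma x)_x\ge d(x,\gamma y)-r\ge d(x,z)$. With \eqref{eq:aligned} this gives $(z|\gamma x)_x\ge d(x,z)-R-2\kappa$, that is,
\[
d(x,\gamma x)\ge d(x,z)+d(z,\gamma x)-2R-4\kappa.
\]
Since $\cP(z,x)=\cP(x,y)$, these elements contribute at most $C_1e^{-s\,d(x,z)}\cP(x,y)$, where $C_1=e^{s_0(2R+4\kappa)}$.

Next suppose that $d(x,\gamma y)<d(x,z)+r$. Then \eqref{eq:aligned} gives $d(z,\gamma y)\le r+2R+2\kappa$. The number of such $\gamma$ is bounded independently of $z\in\Gamma y$, and each has $d(x,\gamma x)\ge d(x,z)-r$. They contribute at most $C_2e^{-s\,d(x,z)}$, where $C_2$ is independent of $z$ and $s$.

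Summing over $Z$ and using \eqref{eq:vitali} we obtain
\[
c(R,s_0)\,\cP(x,x)\,\cP(y,y)\le\cP(x,y)\,(C_1\cP(x,y)+C_2).
\]
As $\Gamma$ has divergence type, $\cP(x,y)\to\infty$ when $s\searrow\delta(\Gamma)$. So we may take $C_0=2C_1/c(R,s_0)$.
\end{proof}

\section{Critical exponents of stationary random subgroups}
\label{sec:srs}

Let $X$, $\mu$ and $\nu$ be as in Theorem \ref{thm:srs}. The support of $\mu$ generates a non-elementary hyperbolic group $L$ with limit set $\partial X$.

Take independent elements $g_1,g_2,\ldots$ with law $\mu$ and an independent subgroup $\Gamma$ with law $\nu$. Put $w_n=g_1^{-1}\cdots g_n^{-1}$ and let $p_n$ be the law of $w_n$. Stationarity says that
\[
\Gamma_n=w_n^{-1}\Gamma w_n\quad\text{has law $\nu$ for every $n$.}
\]
We use the following standard facts. They hold for $\mu$ and for its reflection, with the same constants $h$ and $l$.
\begin{itemize}
\item $\frac1n\|w_n\|\to l$ almost surely and in $L^1$, and $-\frac1n\log p_n(w_n)\to h$ almost surely. Both limits are positive and finite \cite{KV,Kai}.
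\item $w_no$ converges almost surely to a point $\xi\in\partial X$ whose law $\lambda$ has no atoms \cite{Kai}. The support of $\lambda$ is $L$-invariant, so it is all of $\partial X$.
\item A discrete subgroup of $\Isom{X}$ with more than two limit points fixes no point of $\partial X$ \cite{Tuk}.
\end{itemize}
Conditioning $\nu$ on a conjugation invariant set of positive measure preserves the hypotheses of Theorem \ref{thm:srs}.

\subsection*{Limit sets}

\begin{lemma}
\label{lem:limit}
The limit set of $\Gamma$ is almost surely $\partial X$. Consequently the probability that $o$ is $R$-good for $\Gamma$ tends to $1$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $\Fix(g)$ be the fixed set of $g$ in $\partial X$. Since $\lambda$ has full support, $\lambda(\Fix(g))<1$ for every $g$ outside the elliptic radical. Let $\mathcal B_R$ be the set of subgroups containing an element $g$ with $\|g\|\le R$ and $\lambda(\Fix(g))\le1-\frac1R$. Then $\nu(\mathcal B_R)\to1$. By Fatou's lemma, $\Gamma_n\in\mathcal B_R$ for infinitely many $n$ with probability at least $\nu(\mathcal B_R)$. So almost surely there is an $R$ and, for infinitely many $n$, an element $\gamma_n\in\Gamma$ with
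\begin{equation}
\label{eq:returns}
d(w_no,\gamma_nw_no)\le R\qquad\text{and}\qquad\lambda(w_n^{-1}\Fix(\gamma_n))\le1-\tfrac1R.
\end{equation}

Condition on $\Gamma$. For each of the countably many $\gamma\in\Gamma$, the quantity $\lambda(w_n^{-1}\Fix(\gamma))$ is the conditional probability that $\gamma\xi=\xi$ given $g_1,\ldots,g_n$. By L\'evy's zero-one law it tends to $1$ almost surely on the event $\gamma\xi=\xi$. An element occurring infinitely often among the $\gamma_n$ would fix $\xi$ by the first inequality in \eqref{eq:returns}, and so would violate the second. Hence $\|\gamma_n\|\to\infty$ by discreteness.

Both $w_no$ and $\gamma_nw_no$ converge to $\xi$, and
\[
(\gamma_no\,|\,\gamma_nw_no)_o+(\gamma_n^{-1}o\,|\,w_no)_o=\|\gamma_n\|.
\]
So a subsequence of $\gamma_no$ or of $\gamma_n^{-1}o$ converges to $\xi$. As $\xi$ is independent of $\Gamma$, the limit set of $\Gamma$ almost surely has full $\lambda$-measure. Being closed, it equals $\partial X$. The last assertion follows from Lemma \ref{lem:good}.
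\end{proof}

\subsection*{An upper bound along the random walk}

Given $R$ and $\varepsilon>0$, let $\Omega_n$ be the event that
\[
w_no\text{ is $R$-good for }\Gamma,\qquad\|w_n\|\le(l+\varepsilon)n,\qquad p_n(w_n)\le e^{-(h-\varepsilon)n}.
\]
The first condition says that $o$ is $R$-good for $\Gamma_n$. So $\PP(\Omega_n)$ converges to the probability that $o$ is $R$-good for $\Gamma$.

\begin{prop}
\label{prop:upper}
Let $s_0$ be a constant and $s=s(\Gamma)$ a measurable function with $\delta(\Gamma)<s\le s_0$ almost surely. Then
\[
\EE\left[\frac{\cP(w_no,o)}{\cP(o,o)}\,;\ \Omega_n\right]\le Cn\,e^{(s_0(l+\varepsilon)-h+\varepsilon)n},
\]
where $C$ depends neither on $n$ nor on the function $s$.
\end{prop}

\begin{proof}
Fix $\Gamma$ and let $Y\subset L$ be the set of values of $w_n$ for which $\Omega_n$ holds. If $g\in Y$ and $p\in O_R(o,go)$ then $go$ lies within $R+\kappa$ of the initial segment of $[o,p]$ of length at most $(l+\varepsilon)n+R+\kappa$. Since $L$ is discrete, for a given $p$ there are $O(n)$ such elements $g$. Lemma \ref{lem:shadow}(1) with $x=u=o$ gives
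\[
\sum_{g\in Y}e^{-s_0(l+\varepsilon)n}\,\cP(go,o)\le Cn\,\cP(o,o)
\]
with $C$ independent of $\Gamma$. Now use $p_n(g)\le e^{-(h-\varepsilon)n}$ and integrate over $\Gamma$.
\end{proof}

Each part of Theorem \ref{thm:srs} follows by bounding the same expectation from below.

\subsection*{The strict inequality}

\begin{proof}[Proof of Theorem \ref{thm:srs}(1)]
Suppose the statement fails. After conditioning we may assume that $\delta(\Gamma)\le s_*=\frac{h}{2l}$ almost surely.

Let $(w'_k)$ be an independent random walk with step law $\mu$. For $k\le n$ the Gromov product $(o|w_no)_{w_ko}$ has the same law as $(w'_ko|w_{n-k}o)_o$. The two walks almost surely converge to distinct boundary points, so $\sup_{j,k}(w'_ko|w_jo)_o$ is almost surely finite. By this and Lemma \ref{lem:limit} we can fix $R$ so that, for all $k\le n$, each of the following two conditions fails with probability at most $\frac1{100}$:
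\begin{enumerate}
\item[(a)] $w_ko$ is $R$-good for $\Gamma$,
\item[(b)] $(o|w_no)_{w_ko}\le R$.
\end{enumerate}
Put $R'=R+2(R+\kappa)$. Since $\|w_j\|\to\infty$, we can fix $m\in\mathbb N$ so that the same is true of the condition
\begin{enumerate}
\item[(c)] $d(w_ko,w_jo)\ge R'+1+2(R+\kappa)$ for all $j\ge k+m$.
\end{enumerate}

Let $\varepsilon>0$ and let $n$ be a large multiple of $m$. By Markov's inequality, with probability at least $\frac{94}{100}$ the three conditions hold for at least half of the times $k\in\{m,2m,\ldots,n\}$. Let $\Omega_n'$ be the intersection of this event with $\Omega_n$, so that $\PP(\Omega_n')\ge\frac12$.

On $\Omega_n'$, replace each of these points $w_ko$ by a nearest point of a geodesic $[o,w_no]$. By (b) this moves it by at most $R+\kappa$. We obtain at least $\frac{n}{2m}$ points on the geodesic, which are $R'$-good by (a) and $(R'+1)$-separated by (c). Fix a constant $s>s_*$ and write $\theta=\theta(R',s)$. Apply Lemma \ref{lem:shadow}(2) between consecutive points along the geodesic, and \eqref{eq:harnack} on the two end segments. This yields
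\[
\cP(o,o)\le\theta^{\frac{n}{2m}-1}e^{s\|w_n\|}\,\cP(w_no,o).
\]
So the expectation in Proposition \ref{prop:upper} is at least $\frac12\theta^{1-\frac n{2m}}e^{-s(l+\varepsilon)n}$. Taking $s_0=s$ there and letting $n\to\infty$ gives
\[
h+\frac1{2m}\log\frac1{\theta(R',s)}\le2s(l+\varepsilon)+\varepsilon.
\]
The constants $R'$ and $m$ do not depend on $\varepsilon$ or $s$. As $\varepsilon\to0$ and $s\searrow s_*$ the right hand side tends to $h$. This contradicts $\theta(R',s_*)<1$.
\end{proof}

\subsection*{The divergence type case}

\begin{proof}[Proof of Theorem \ref{thm:srs}(2)]
Suppose the statement fails. After conditioning we may assume that $\Gamma$ almost surely has divergence type and $\delta(\Gamma)<s_0$, for some constant $s_0<\frac hl$. Let $0<\varepsilon<\frac16$. Choose $R$ so that $\PP(\Omega_n)\ge1-2\varepsilon$ for all large $n$, and fix such an $n$.

Put $s(\Gamma)=\min\{\delta(\Gamma)+t,s_0\}$ with $t>0$, and consider
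\[
\Delta=\log\cP(w_no,w_no)-\log\cP(o,o).
\]
Apply Lemma \ref{lem:divergence} with $x=o$ and $y=w_no$. If $t$ is small enough, there is an event $\Omega\subset\Omega_n$ of probability at least $1-3\varepsilon$ on which
\[
\frac{\cP(w_no,o)}{\cP(o,o)}\ge C_0^{-1/2}e^{\Delta/2}.
\]

The function $s$ is conjugation invariant, so $\cP(w_no,w_no)$ is the series $\cP(o,o)$ of the subgroup $\Gamma_n$. Hence the two logarithms defining $\Delta$ have the same law. Their difference is integrable, as $|\Delta|\le2s_0\|w_n\|$ by \eqref{eq:harnack}. Truncating both logarithms to $[-M,M]$ and letting $M\to\infty$, dominated convergence gives $\EE[\Delta]=0$. Therefore
\[
\EE[\Delta;\Omega]\ge-2s_0\,\EE[\|w_n\|;\Omega^c]\ge-2s_0\big(3\varepsilon ln+\EE\big|\|w_n\|-ln\big|\big)\ge-8s_0l\varepsilon n,
\]
provided that $n$ was taken large enough, independently of $t$.

Since $\PP(\Omega)\ge\frac12$, Jensen's inequality gives $\EE[e^{\Delta/2};\Omega]\ge\frac12e^{-8s_0l\varepsilon n}$. Compare this with Proposition \ref{prop:upper} and let $n\to\infty$. The constants $C$ and $C_0$ do not depend on $n$ or $t$, so
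\[
-8s_0l\varepsilon\le s_0(l+\varepsilon)-h+\varepsilon.
\]
Letting $\varepsilon\to0$ gives $h\le s_0l$, contrary to the choice of $s_0$.
\end{proof}

\end{document}
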